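\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
 \newtheorem{Th}{Theorem}
 \newtheorem{PROP}[Th]{Proposition}
 \newtheorem{LEMMA}[Th]{Lemma}
\theoremstyle{definition}
 \newtheorem{DEF}[Th]{Definition}
\theoremstyle{remark}
 \newtheorem{REM}[Th]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\smallskip\noindent{\bf Claim #1.} {\em #2}\smallskip}

\begin{document}

\title{RECONSTRUCTING $\GL(n)$ CHARACTERS FROM SUBSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K20; Secondary 14M35, 20C15}
\keywords{Character variety, reconstruction principle, pants decomposition.}

\begin{abstract}
Luo asked in 1999 whether a function on a surface group which is a $\GL(n,\C)$ character on every one-holed torus and every four-holed sphere comes from a representation of the whole group. We show that for $n\ge 8$ the answer is negative on all sufficiently large surfaces, and that no level independent of $n$ can replace level one. On the other hand, the subsurfaces of level at most $6n-4$ always suffice, whatever the genus. We also prove that for $n\ge3$ the answer to the original question is positive under explicit general position conditions on the pairs of pants.
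\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $\Sigma=\Sigma_{g,b}$ denotes a compact connected oriented surface of negative Euler characteristic, with genus $g$, with $b$ holes and with fundamental group $\pi$. Its {\em level} is $3g-3+b$. Thus the pair of pants has level zero, the surfaces $\Sigma_{1,1}$ and $\Sigma_{0,4}$ have level one, and $\Sigma_{1,2}$ and $\Sigma_{0,5}$ have level two.

According to Grothendieck's reconstruction principle \cite{Groth}, as interpreted by Luo \cite{Luo3}, a structure on $\Sigma$ should amount to a compatible family of structures on its subsurfaces of level one. Luo proved this for hyperbolic metrics \cite{Luo1}. In \cite{Luo2} he proved it for $\SL(2,\C)$ characters, regarded as functions on the simple loops. There the principle has no exceptions in positive genus, and finitely many on each surface of genus zero.

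In \cite[\S0 and \S6]{Luo3} he posed the corresponding question in higher rank: {\em if a class function on $\pi$ restricts to a $\GL(n,\C)$ character on each subsurface of level one, does it come from a representation of $\pi$ in $\GL(n,\C)$?} As observed in \cite[\S1.2]{Luo2}, the hypothesis says nothing about loops lying in no such subsurface, so their values must be disregarded. The proof for $\SL(2)$ rests on the explicit Fricke--Vogt trace identities, and we know of no earlier result on the question for $n\ge3$.

Here we answer the question, and we describe what survives of the principle.

\begin{description}
\item[It fails in general.] If $n\ge 2^{\ell+2}$, then every sufficiently large surface, closed or not, carries a function which is a character of degree $n$ on all subsurfaces of level at most $\ell$, but which agrees with no global character of degree $n$, even on the simple loops (Theorem~\ref{failure}). Luo's question is the case $\ell=1$.
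\item[It holds at a level depending only on $n$.] Level $6n-4$ suffices on every surface, with no irreducibility assumption (Theorem~\ref{bounded}).
\item[It holds at level two for good data.] This means that the restrictions to pairs of pants are irreducible and have trivial centralizer in $\PGL(n,\C)$ (Theorem~\ref{leveltwo}).
\item[It holds at level one for regular data.] Here $n\ge3$, and regularity is a general position condition on the pairs of pants, satisfied by very general representations (Theorem~\ref{levelone}).
\end{description}

Some of our tools are borrowed. Recovering a matrix from its traces against a spanning set is classical in the theory of pseudocharacters \cite{Procesi,Nyssen}. The plan of treating level two first and then gluing is the one followed in \cite{Luo1,Luo2}. Reading the relative position of eigenvectors from traces of powers is familiar from length spectrum rigidity \cite{BCL}. The new ingredient at level one is a comparison of two commuting families of Dehn twists. It turns the compatibility of the local characters into a factorization problem for Laurent polynomials, which has only the trivial solution once $n\ge3$.

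Section~\ref{tools} fixes the terminology and proves two algebraic lemmas. Section~\ref{sfail} contains the counterexamples, and Section~\ref{sbounded} the general gluing theorem. Section~\ref{stwo} reduces the gluing of good data to the two surfaces of level two, which are studied in Section~\ref{sone}.

\section{Local characters and basic tools}
\label{tools}

A {\em character of degree $n$} of a group is the trace of a representation in $\GL(n,\C)$. It is afforded by a semisimple representation, unique up to conjugation. We always assume $n\ge2$.

Subsurfaces are compact, connected, $\pi_1$-injective and of negative Euler characteristic. A {\em subgroup of level $\ell$} of $\pi=\pi_1(\Sigma,p)$ is any conjugate of the fundamental group of a subsurface of level $\ell$. Every simple loop lies in a subgroup of level zero.

\begin{DEF}
An {\em $\ell$-character} of degree $n$ on $\Sigma$ is a class function $f:\pi\to\C$ whose restriction to each subgroup of level at most $\ell$ is a character of degree $n$. It is {\em realized} by $\rho:\pi\to\GL(n,\C)$ if $\tr\rho=f$ on all these subgroups.
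\end{DEF}

A surface with boundary, of genus $h$ and with free fundamental group of rank $r$, has level $r+h-2$. Hence
\begin{equation}\label{rank}
r-2\le\text{level}\le r+\lfloor r/2\rfloor-2 .
\end{equation}

We need two connectedness theorems. The first says that any two pants decompositions of a surface are related by {\em elementary moves} \cite{HT,HLS}. Such a move replaces one curve, inside the level one subsurface left by the others, with a curve meeting it once (in $\Sigma_{1,1}$) or twice (in $\Sigma_{0,4}$).

The second concerns {\em triangulations}, by which we mean maximal families of nontrivial, pairwise non-homotopic simple loops based at the interior point $p$ and otherwise disjoint. A triangulation cuts $\Sigma$ into triangles and one annulus around each hole. Its edges and triangles give a presentation of $\pi$. Any two triangulations are related by {\em flips}, each of which changes a single edge \cite{Harer,Hatcher}. As there is only one vertex, the sides of a triangle are three distinct edges. So if $\tau$ and $\tau'$ differ by a flip, then $\tau\cap\tau'$ generates $\pi$.

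A regular neighborhood of at most $r$ edges, with its complementary disks filled in, is either a subsurface or is contained in a pair of pants. Therefore, for $r\ge2$, these edges lie in a subgroup of level at most $r+\lfloor r/2\rfloor-2$.

\medskip

Now let $f$ be a character of degree $n$ of a group $H$, afforded by the semisimple representation $\rho_H$. Let $A_H$ be the algebra spanned by $\rho_H(H)$, and put $d(H)=\dim A_H$. The trace form is nondegenerate on $A_H$, so $d(H)$ is the rank of the bilinear form $f(xy)$ on $\C H$.

It follows that $d(K)\le d(H)$ for every subgroup $K\le H$, with equality exactly when $\rho_H(K)$ spans $A_H$. In that case we call $K$ {\em full} in $H$. The restriction of $\rho_H$ to $K$ is then semisimple, and we may assume that it equals $\rho_K$. With this normalization, $\rho_H(h)$ is the unique element of $A_K$ such that
\begin{equation}\label{recover}
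\tr\bigl(\rho_H(h)\rho_K(k)\bigr)=f(hk)\qquad\text{for all }k\in K .
\end{equation}

We use the following theorem of Blumenthal and First \cite[Theorem 1.1]{BF}: for $m>1$, every generating set of the algebra of $m\times m$ matrices over a field contains a generating subset with at most $2m-1$ elements.

\begin{LEMMA}\label{core}
If $H$ is generated by a finite set $X$, then some subset of $X$ with at most $2n-1$ elements generates a full subgroup.
\end{LEMMA}

\begin{proof}
Let $V_1,\dots,V_s$ be the distinct irreducible constituents of $\rho_H$. By the quoted theorem, there is $Y\subset X$ acting irreducibly on each $V_i$, with $|Y|\le\sum_i(2\dim V_i-1)\le 2n-s$.

Suppose that $V_i$ and $V_j$ are isomorphic under $\gp Y$, with $i\ne j$. The isomorphism is unique up to a scalar, and it fails to commute with some $x\in X$. Adding $x$ to $Y$ increases the number of isomorphism classes among the $V_i$. After at most $s-1$ such steps they are pairwise non-isomorphic. By the density theorem, $\gp Y$ then spans $\prod_i\mathrm{End}(V_i)=A_H$.
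\end{proof}

\begin{LEMMA}\label{unique}
Let $H$ be generated by a finite set $X$. If two characters $f,f'$ of degree $n$ agree on $\gp Y$ for all $Y\subset X$ with $|Y|\le2n$, then $f=f'$.
\end{LEMMA}

\begin{proof}
Write $d'$ for the dimension function of $f'$, and assume $d'(H)\le d(H)$. Let $K$ be the subgroup given by Lemma~\ref{core} for $f$. Then $d'(K)=d(K)=d(H)\ge d'(H)$, so $K$ is also full for $f'$. For $x\in X$ the characters agree on $\gp{K,x}$. Hence \eqref{recover} assigns the same matrix to $x$ in both representations.
\end{proof}

\section{Local characters which do not glue}
\label{sfail}

Half of the regular character of $(\Z/2)^m$ is a character on each proper subgroup, but not on the whole group. We pull it back to $\pi$. The point is to detect the obstruction using simple loops only, since a representation with the prescribed traces on simple loops is not known in advance to have finite image.

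\begin{Th}\label{failure}
Let $\ell\ge1$, $n\ge2^{\ell+2}$ and $g+b>(\ell+3)(2n^2+2n)$. There is a function $f_0$ on $\pi$ with the following property. For every character $\psi$ of $\pi$ of degree $n-2^{\ell+2}$, the sum $f=f_0+\psi$ is an $\ell$-character of degree $n$, and no character of degree $n$ of $\pi$ agrees with $f$ on all simple loops.
\end{Th}

When $n=2^{\ell+2}$ it is understood that $\psi=0$. For larger $n$ the counterexamples form continuous families.

\begin{proof}
Put $m=\ell+3$, $q=2n^2+2n$ and $N=mq$. Since $g+b-1\ge N$, the surface contains a sphere with $N+1$ holes whose standard generators $x_1,\dots,x_N$ are linearly independent in $H_1(\Sigma;\Z/2)$. Every nonempty {\em ordered product} $x_{i_1}\cdots x_{i_s}$, with $i_1<\dots<i_s$, is a simple loop.

Divide $x_1,\dots,x_N$ into $q$ blocks of $m$ consecutive elements. Let $\Phi=(\Z/2)^m$, and choose a homomorphism $\varphi:\pi\to\Phi$ sending each block to a basis. Define
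$$f_0=\frac12\sum_{\lambda\in\mathrm{Hom}(\Phi,\C^*)}\lambda\circ\varphi .$$

By \eqref{rank}, a subgroup $H$ of level at most $\ell$ is generated by $m-1$ elements. So $\varphi(H)$ has even index in $\Phi$, and $f_0|_H$ is the pullback of an integer multiple of the regular character of $\varphi(H)$. Its degree is $2^{m-1}=2^{\ell+2}$. Thus $f$ is an $\ell$-character of degree $n$.

Suppose that $\rho:\pi\to\GL(n,\C)$ has trace $f$ on all simple loops.

\claim{1}{We have $\tr\rho=f$ on the subgroup generated by one of the blocks.}

Let $\sigma$ be a representation affording $\psi$. Then $\theta=(\rho,\sigma,\varphi)$ maps $\pi$ to the units of an algebra of dimension at most $2n^2+2^m\le q$. Moreover, $\tr\rho-f=\mu\circ\theta$ for a linear functional $\mu$ on that algebra.

Let $W_j$ be the span of $1$ and of the images under $\theta$ of the ordered products taken from the first $j$ blocks. Then $\mu$ vanishes on $W_j$, and $\C=W_0\subset W_1\subset\dots\subset W_q$. For dimension reasons $W_j=W_{j+1}$ for some $j<q$.

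If $x$ belongs to block $j+1$, then $W_j\theta(x)\subset W_{j+1}=W_j$. This inclusion is an equality, since $\theta(x)$ is invertible. As $1\in W_j$, the space $W_j$ contains the image of the whole subgroup generated by this block. This proves Claim 1.

\smallskip

That subgroup surjects onto $\Phi$, so the functions $\lambda\circ\varphi$ restrict to distinct irreducible characters of it. On it, $f_0=\tr\rho-\psi$ is an integer combination of irreducible characters. This contradicts their linear independence.
\end{proof}

\section{Gluing from a level linear in the degree}
\label{sbounded}

In the preceding examples the degree grows with the level. The next theorem shows that it has to.

\begin{Th}\label{bounded}
If $\ell\ge6n-4$, then every $\ell$-character of degree $n$ on any surface $\Sigma$ is realized by a representation. The character of this representation is unique.
\end{Th}

\begin{proof}
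Let $f$ be the $\ell$-character. Any set of at most $4n-1$ edges of a triangulation lies in a subgroup of level at most $(4n-1)+(2n-1)-2=6n-4$. So $f$ is a character on the group generated by such a set.

\claim{1}{For every triangulation $\tau$ there is a unique character $\chi_\tau$ of $\pi$, of degree $n$, which agrees with $f$ on $\gp Y$ for all $Y\subset\tau$ with $|Y|\le2n$.}

Among the subsets $X\subset\tau$ with $|X|\le4n-1$, choose one maximizing $d(\gp X)$. By Lemma~\ref{core}, the same maximum is attained by $K=\gp{X_0}$ for some $X_0\subset X$ with $|X_0|\le2n-1$. Hence $K$ is full in $\gp{X_0\cup Y}$ whenever $Y\subset\tau$ and $|Y|\le2n$.

So $\rho_K$ extends to a representation of $\gp{X_0\cup Y}$ with values in $A_K$ and with character $f$. By \eqref{recover}, the matrix assigned to an edge does not depend on the set $Y$ containing it. The relation of a triangle involves $3\le2n$ edges, so these matrices satisfy it. They therefore define a representation of $\pi$, whose character has the required property. Uniqueness follows from Lemma~\ref{unique}.

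\claim{2}{The character $\chi_\tau$ does not depend on $\tau$.}

If $\tau$ and $\tau'$ differ by a flip, apply Lemma~\ref{unique} to $\chi_\tau$ and $\chi_{\tau'}$, with the generating set $\tau\cap\tau'$.

\smallskip

Call this common character $\chi$. Up to conjugation, a subgroup $H$ of level at most $\ell$ is generated by a subset of some triangulation. Lemma~\ref{unique}, applied to $f|_H$ and $\chi|_H$, shows that they coincide. Finally, any character realizing $f$ has the property in Claim 1, and so it equals $\chi$.
\end{proof}

\section{Gluing from the first two levels}
\label{stwo}

From now on $\Sigma$ has level at least two, since otherwise there is nothing to glue.

\begin{DEF}
An $\ell$-character is {\em good} if its representation on each pair of pants is irreducible, and the projectivization of this representation has trivial centralizer in $\PGL(n,\C)$.
\end{DEF}

Let $f$ be a good $1$-character. On each subsurface $S$ of level at most one, $f$ determines an irreducible representation, and hence a flat $\PGL(n,\C)$-bundle $\E_S$. This bundle has no nontrivial automorphism. We say that a flat $\PGL(n,\C)$-bundle is {\em correct on $S$} if its restriction to $S$ is isomorphic to $\E_S$.

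Let $D$ be a pants decomposition. For $c\in D$, let $S_c$ be the level one component of the complement of $D-\{c\}$. The sets $S_c$ cover $\Sigma$, and any two of them meet in a union of pairs of pants. On these overlaps the bundles $\E_{S_c}$ are uniquely isomorphic, so the cocycle condition holds. Thus there is a unique bundle $\E_D$, up to isomorphism, which is correct on every $S_c$. The same construction applies to any subsurface of positive level, and it is compatible with restriction.

\begin{PROP}\label{gluing}
Let $f$ be a good $1$-character. Suppose that, for every subsurface $U$ of level two, all pants decompositions of $U$ give isomorphic bundles. Then $f$ is realized by a representation, unique up to conjugation.
\end{PROP}

\begin{proof}
We first construct the projective representation, and then we lift it.

\claim{1}{The bundle $\E_D$ does not depend on $D$.}

Let $D'$ be obtained from $D$ by an elementary move at $c$. We must check that $\E_D$ is correct on the level one subsurfaces of $D'$. The move does not change $S_c$, and it changes $S_d$ only when $d$ is on the boundary of $S_c$. In that case the old and the new $S_d$ lie in the same level two component of the complement of $D-\{c,d\}$, and the hypothesis applies. This proves Claim 1.

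\smallskip

The resulting bundle is correct on every subsurface of level at most one. Let $\bar\rho:\pi\to\PGL(n,\C)$ be its holonomy. On each such subsurface, $\bar\rho$ has exactly one lift to $\GL(n,\C)$ with character $f$. Indeed, two of them are conjugate by a matrix centralizing the projective representation, and this matrix is scalar. We call this lift {\em preferred}. Preferred lifts restrict to preferred lifts.

\claim{2}{All preferred lifts induce the same lift of the holonomy along a given homotopically nontrivial simple curve $c$.}

Choose a pants decomposition containing $c$ (any decomposition, if $c$ is a boundary curve), and a side of $c$ in $\Sigma$. The pair of pants on that side gives a lift along $c$, and every lift in the claim arises in this way.

The side is irrelevant, because for an interior curve both lifts are induced by the preferred lift on $S_c$. An elementary move at $d\ne c$ is also irrelevant. Either it leaves our pair of pants unchanged, or the old and the new one lie in $S_d$ and contain the same boundary component of $S_d$. Such moves connect all the decompositions under consideration, so Claim 2 follows.

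\smallskip

We thus have a lift $\rho(\gamma)$ of $\bar\rho(\gamma)$ for each nontrivial simple loop $\gamma$ based at $p$. The three sides of a triangle are simple loops in one subsurface of level at most one, so their lifts satisfy the relation of that triangle. Hence each triangulation defines a homomorphism $\pi\to\GL(n,\C)$. A flip does not change it, since the common edges generate $\pi$.

We obtain a single homomorphism $\rho$, which takes the preferred value on every simple based loop. Up to conjugation, a subgroup of level at most one is generated by such loops. So $\rho$ restricts to the preferred lift on it, and $\rho$ realizes $f$. Conversely, any representation realizing $f$ has projective bundle $\E_D$ and induces the preferred lifts. This gives uniqueness.
\end{proof}

\begin{Th}\label{leveltwo}
Every good $2$-character is realized by a representation, unique up to conjugation.
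\end{Th}

\begin{proof}
If $U$ has level two, the representation of $\pi_1(U)$ with character $f$ is correct on all level one subsurfaces of $U$. So Proposition~\ref{gluing} applies, and gives $\rho$ with $\tr\rho=f$ in levels zero and one. The uniqueness statement, applied to $U$ in place of $\Sigma$, shows that $\tr\rho=f$ on $\pi_1(U)$ as well.
\end{proof}

\section{Gluing from the first level}
\label{sone}

A {\em standard triple} in $\pi$ is a system $(x,y,z)$ of standard boundary generators, with $xyz=1$, of a subgroup of level zero. Two matrices, each with distinct eigenvalues, are {\em transverse} if $EF\ne0$ and $FE\ne0$ for every spectral projector $E$ of the first and $F$ of the second.

\begin{DEF}
A $1$-character is {\em regular} if the following holds for any two members $x,y$ of any standard triple. Here $X,Y$ are their images in the representation of the corresponding pair of pants.
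\begin{itemize}
\item[(R1)] If $\alpha_1,\dots,\alpha_n$ are the eigenvalues of $X$, then $\alpha_1/\alpha_n,\dots,\alpha_{n-1}/\alpha_n$ are multiplicatively independent.
\item[(R2)] $X$ and $Y$ are transverse.
\item[(R3)] In an eigenbasis of $X$, the matrix $Y$ has no zero entry.
\end{itemize}
\end{DEF}

By (R1), $\varepsilon X$ has the same eigenvalues as $X$ only if $\varepsilon=1$. So a matrix which commutes with $X$ and $Y$ up to scalars commutes with them, and it is scalar by (R3). Conditions (R1) and (R3) also give irreducibility. Thus regular $1$-characters are good.

\begin{REM}
A very general representation of $\pi$ has regular character. Indeed, $\mathrm{Hom}(\pi,\GL(n,\C))$ is irreducible (see \cite{RBC} for closed surfaces), and regularity amounts to countably many Zariski open conditions. It is enough to satisfy each of them separately.

For (R1) use a diagonal representation if $x$ is nonzero in homology. Otherwise $x$ bounds a subsurface, and it can be sent to any commutator, that is, to any element of $\SL(n,\C)$. For (R2) and (R3) use the $(n-1)$-st symmetric power of a Fuchsian representation without parabolics. The axis of $x$ is disjoint from those of $y$ and $yxy^{-1}$. Hence the relevant $2\times2$ matrices, and so their symmetric powers, have positive entries up to changing the signs of rows and columns.
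\end{REM}

\begin{Th}\label{levelone}
For $n\ge3$, every regular $1$-character of degree $n$ is realized by a representation, unique up to conjugation.
\end{Th}

By Proposition~\ref{gluing}, it suffices to show that elementary moves do not change $\E_D$ on a subsurface $U$ of level two. We do this in the two subsections below, for a fixed regular $1$-character $f$.

We work in the unique factorization domain $\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Write $t^l=(t_1^l,\dots,t_n^l)$, and call a linear form {\em complete} if all its coefficients are nonzero.

\begin{LEMMA}\label{laurent}
Let $n\ge3$.
\begin{itemize}
\item[1)] If $\beta=(\beta_1,\dots,\beta_n)$ satisfies {\rm(R1)}, then a homogeneous Laurent polynomial vanishing at $\beta^l$ for all $l\in\Z$ is zero.
\item[2)] A complete linear form $L(t)$ is prime. It divides a linear form $L'(t)$ only if $L'$ is a constant multiple of $L$. It divides $M(t^{-1})$, with $M$ linear, only if $M=0$.
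\end{itemize}
\end{LEMMA}

\begin{proof}
Distinct monomials of the same degree take distinct values at $\beta$, so 1) follows from the Vandermonde determinant. The first two assertions of 2) are clear.

For the last one, suppose that $\sum_i m_i/t_i$ vanishes on the part of the hyperplane $L=0$ where it is defined. Since $n\ge3$, for each $i$ this hyperplane contains a point whose only zero coordinate is $t_i$. Approaching that point gives $m_i=0$.
\end{proof}

\subsection{The five-holed sphere}

Write $\pi_1(U)=\gp{x_1,\dots,x_5\mid x_1\cdots x_5=1}$, and put $a=x_1x_2$ and $b=x_4x_5$. For a suitable choice of standard generators, any elementary move takes the form
$$\{a,b\}\longrightarrow\{a,x_3x_4\}.$$

The level one subgroups of $\{a,b\}$ are $\gp{x_1,x_2,x_3}$ and $\gp{x_3,x_4,x_5}$. The group $\pi_1(U)$ is their amalgamated product over $\gp{a,x_3}$, where $f$ is irreducible. So there is a representation $\rho$ of $\pi_1(U)$ with character $f$ on both factors, and its projective bundle is $\E_{\{a,b\}}$. We have to show that $\tr\rho=f$ on $\gp{x_5,x_1,x_2}$.

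Write $A=\rho(a)=\sum_i\alpha_iE_i$ and $B=\rho(b)=\sum_p\beta_pF_p$ in terms of spectral projectors. Put
$$u_k=a^kx_1a^{-k},\qquad y_l=b^lx_5b^{-l}.$$
The group $\gp{y_l,x_1,x_2}$ has level one, being the image of $\gp{x_5,x_1,x_2}$ under a power of the Dehn twist along $b$. It is the amalgamated product over $\gp a$ of the level zero subgroups $\gp{x_1,x_2}$ and $\gp{y_l,a}$, and $\tr\rho=f$ on both of these. Hence the representation of it with character $f$ has the form
$$x_i\mapsto Z_l\rho(x_i)Z_l^{-1}\quad(i=1,2),\qquad y_l\mapsto\rho(y_l),$$
where $Z_l=\sum_iz_i(l)E_i$ commutes with $A$. In the same way, on $\gp{x_4,x_5,u_k}$ the function $f$ is the character of
$$x_i\mapsto W_k\rho(x_i)W_k^{-1}\quad(i=4,5),\qquad u_k\mapsto\rho(u_k),$$
with $W_k=\sum_pw_p(k)F_p$.

All products $u_k^ry_l^s$ belong to both groups, so the two representations give them the same trace. Taking linear combinations, we get
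\begin{equation}\label{sphere}
\tr\bigl(A^kZ_lQZ_l^{-1}A^{-k}\,B^lPB^{-l}\bigr)
=\tr\bigl(A^kQA^{-k}\,B^lW_kPW_k^{-1}B^{-l}\bigr)
\end{equation}
for all $k,l\in\Z$ and all spectral projectors $Q$ of $\rho(x_1)$ and $P$ of $\rho(x_5)$.

\claim{1}{The ratios $z_i(l)/z_j(l)$ do not depend on $l$, and the ratios $w_p(k)/w_q(k)$ do not depend on $k$.}

Fix $Q$ and $i\ne j$, and take matrix entries in an eigenbasis $e_1,\dots,e_n$ of $A$. Identify $t=(t_1,\dots,t_n)$ with the matrix $\sum_pt_pF_p$. If $P=v\otimes v^*$, then
$$(tPt^{-1})_{ji}=e_j^*(tv)\,v^*(t^{-1}e_i)=L_P(t)\,M_P(t^{-1}).$$
The linear forms $L_P$ and $M_P$ are complete, since $B$ is transverse to both $A$ and $\rho(x_5)$. The maps $v\mapsto L_P$ and $v^*\mapsto M_P$ are linear and injective. So distinct projectors give non-proportional forms. By Lemma~\ref{laurent}, the polynomials $R_P(t)=L_P(t)M_P(t^{-1})$ are pairwise coprime.

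On the left of \eqref{sphere}, the coefficient of $(\alpha_i/\alpha_j)^k$ is
$$\frac{z_i(l)}{z_j(l)}\,Q_{ij}\,R_P(\beta^l).$$
By (R1) and the Vandermonde determinant, this coefficient is a linear combination of finitely many values of the left side, for fixed values of $k$ and with weights independent of $l$. For fixed $k$, the right side is a linear combination of the sequences $(\beta_p/\beta_q)^l$. Since $Q_{ij}\ne0$ by (R2), we conclude that
\begin{equation}\label{ratio}
\frac{z_i(l)}{z_j(l)}\,R_P(\beta^l)=C_P(\beta^l),
\end{equation}
where $C_P$ is a linear combination of the monomials $t_p/t_q$.

Take a second projector $P'$. By \eqref{ratio} and Lemma~\ref{laurent}, we have $C_PR_{P'}=C_{P'}R_P$ identically. Hence $R_P$ divides $C_P$. Each variable occurs in $R_P$ with both exponents $1$ and $-1$, while its exponents in $C_P$ lie between $-1$ and $1$. So $C_P/R_P$ is constant.

Finally, $R_P(\beta^l)\ne0$ for every $l$, because $A$ and $\rho(y_l)$ are transverse. Now \eqref{ratio} gives the first assertion of Claim 1. The second follows by exchanging the roles of $a$ and $b$.

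\claim{2}{The matrices $Z_l$ are scalar.}

By Claim 1, both sides of \eqref{sphere} are combinations, with constant coefficients, of the functions $(\alpha_i/\alpha_j)^k(\beta_p/\beta_q)^l$. For $i\ne j$ and $p\ne q$, comparing coefficients gives
$$\Bigl(\frac{z_i}{z_j}-\frac{w_p}{w_q}\Bigr)\tr(E_iQE_jF_pPF_q)=0.$$
The six projectors have rank one, and the product of any two cyclically consecutive ones is nonzero by (R2). So the trace is nonzero. Thus all the ratios $z_i/z_j$ with $i\ne j$ are equal. Since $z_1/z_3=(z_1/z_2)(z_2/z_3)$, their common value is $1$. This proves Claim 2.

\smallskip

Taking $l=0$, we obtain $\tr\rho=f$ on $\gp{x_5,x_1,x_2}$, as required.

\subsection{The two-holed torus}

Cutting $U$ along a nonseparating curve $a$ leaves a four-holed sphere. Choose standard generators $x_1,\dots,x_4$ for it, with $x_1x_2x_3x_4=1$, such that
$$x_2=a,\qquad x_1=ba^{-1}b^{-1},$$
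where $b$ is a simple loop crossing $a$ once. Put $a'=x_2x_3$ and $c=x_1x_2$. Then $a'$ is nonseparating, disjoint from $a$, and crosses $b$ once. The curve $c$ bounds the one-holed torus with group $\gp{a,b}$. The group $\pi_1(U)$ is free on $a,a',b$. The Dehn twists along $a$ and $a'$, in suitable directions, fix $a$ and $a'$ and send $b$ to $ba$ and to $a'b$ respectively.

\claim{1}{We have $\E_{\{a,a'\}}\cong\E_{\{a,c\}}$.}

Lift the holonomy of $\E_{\{a,a'\}}$ to a representation $\rho$, choosing
$$A=\rho(a)=\sum_i\alpha_iE_i,\qquad A'=\rho(a')=\sum_p\beta_pF_p$$
with the eigenvalues prescribed by $f$, and choosing any lift $B=\rho(b)$. By (R1), the lift along a simple loop is determined by its eigenvalues. So $\tr\rho=f$ on the two level one subgroups $\gp{a,a',bab^{-1}}$ and $\gp{a,a',b^{-1}a'b}$.

Cutting the one-holed torus $\gp{a,a'^lb}$ along $a$ gives a pair of pants whose group lies in the first of these subgroups. Hence, on this torus, $f$ is the character of
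$$a\mapsto A,\qquad a'^lb\mapsto A'^lBZ_l,\qquad Z_l=\sum_iz_i(l)E_i.$$
Likewise, on the one-holed torus $\gp{a',ba^k}$ it is the character of
$$a'\mapsto A',\qquad ba^k\mapsto W_kBA^k,\qquad W_k=\sum_pw_p(k)F_p.$$
The loop $a'^lba^k$ lies in both tori. Therefore
\begin{equation}\label{torus}
\tr\bigl((A'^lBZ_lA^k)^{\pm1}\bigr)=\tr\bigl((A'^lW_kBA^k)^{\pm1}\bigr).
\end{equation}

Fix $i$, identify $t$ with $\sum_pt_pF_p$, and put
$$L(t)=\tr(tBE_i),\qquad M(t^{-1})=\tr(E_iB^{-1}t^{-1}).$$
These linear forms are complete, since $A'$ is transverse to both $A$ and $BAB^{-1}$. Extracting the coefficients of $\alpha_i^{\pm k}$ in \eqref{torus}, as in the previous subsection, we find linear forms $C$ and $C'$ with
$$z_i(l)L(\beta^l)=C(\beta^l),\qquad z_i(l)^{-1}M(\beta^{-l})=C'(\beta^{-l}).$$
By Lemma~\ref{laurent}, $L(t)M(t^{-1})=C(t)C'(t^{-1})$ identically, and so $C$ is a constant multiple of $L$. Also $L(\beta^l)\ne0$, because $A$ is transverse to its conjugate by $A'^lB$. Thus $z_i(l)$ does not depend on $l$. By symmetry, $w_p(k)$ does not depend on $k$.

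The coefficient of $\alpha_i^k\beta_p^l$ in \eqref{torus} now gives $(z_i-w_p)\tr(F_pBE_i)=0$. So $z_i=w_p$ for all $i$ and $p$, and $Z_0$ is scalar. Hence $\E_{\{a,a'\}}$ is correct on the torus bounded by $c$. It is also correct on the complement of $a$, which proves Claim 1.

\smallskip

Every elementary move in the complement of $a$ between a nonseparating and a separating curve of $U$ has the form treated in Claim 1. Every other move there is a composition of two such moves, since each triangle of the Farey graph of this four-holed sphere contains exactly one separating curve of $U$. Consequently, all decompositions containing $a$ give the same bundle $\E_a$. It is correct on the complement of $a$ and on every one-holed torus containing $a$.

The remaining moves take place in a one-holed torus. For suitable generators they have the form $\{a,c\}\to\{b,c\}$.

\claim{2}{We have $\E_a\cong\E_b$.}

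Both bundles are correct on $\gp{a,b}$ and on $\gp{x_3,x_4}$, and $\pi_1(U)$ is the amalgamated product of these groups over $\gp c$. Lift their holonomies to $\rho$ and $\rho'$, with character $f$ on both factors. After conjugation, $\rho=\rho'$ on $\gp{a,b}$. Put $A=\rho(a)$ and $X=\rho(x_3)$. Then $\rho'(x_3)=ZXZ^{-1}$, where $Z=\mathrm{diag}(z_1,\dots,z_n)$ in an eigenbasis of $\rho(c)$.

Twisting $a'$ along $c$ gives the simple loops $\gamma_k=ac^kx_3c^{-k}$. Each of them lies in the complement of $a$, and also in the one-holed torus $\gp{\gamma_k,b}$. Hence the eigenvalues of both $\rho(\gamma_k)$ and $\rho'(\gamma_k)$ are proportional to those prescribed by $f$. The two matrices have the same determinant, so their traces have the same $n$-th power.

For diagonal $t$, put
$$T(t)=\tr(AtXt^{-1}),\qquad T'(t)=\tr(AtZXZ^{-1}t^{-1}).$$
By Lemma~\ref{laurent}, $T^n=T'^n$ identically, so $T'=\varepsilon T$ for a constant $\varepsilon$. For $i\ne j$, the coefficient of $t_i/t_j$ in $T$ is $A_{ji}X_{ij}$. It is nonzero by (R3), applied to the standard triples $(x_1,x_2,c^{-1})$ and $(c,x_3,x_4)$. Thus $z_i/z_j=\varepsilon$ for all $i\ne j$. As before, $n\ge3$ forces $\varepsilon=1$. So $Z$ is scalar and $\rho=\rho'$.

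\smallskip

Both surfaces of level two satisfy the hypothesis of Proposition~\ref{gluing}, and Theorem~\ref{levelone} is proved. \qed

\begin{REM}
Let $\ell(n)$ be the least $\ell\ge1$ such that every $\ell$-character of degree $n$, on every surface, is realized. Theorems~\ref{failure} and~\ref{bounded} give
$$\lfloor\log_2n\rfloor-1\le\ell(n)\le6n-4 .$$
So a reconstruction principle holds in each degree, but at no level common to all degrees. We have not determined the order of growth of $\ell(n)$. Nor have we decided whether non-regular counterexamples at level one exist for $3\le n\le7$.
\end{REM}

\end{document}
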